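\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\XF}{\mathcal{X}_{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the Palais--Terng conjecture]
{A short proof of the Palais--Terng conjecture for singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alexandrino proved that a singular Riemannian foliation of a complete manifold has sections whenever the normal distribution of its regular leaves is integrable, and that the regular points are open and dense in every section. We give a short proof that starts from the definitions. It uses no slice theorem, no infinitesimal foliation and no change of metric. Their place is taken by one computation with the Wronskian of two Jacobi fields.
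\end{abstract}

\maketitle

\section{Introduction}

This section gives the definitions, states the result as Theorem \ref{main}, and compares our proof with earlier ones. Throughout, $M$ is a connected complete Riemannian manifold.

The first definition is due to Molino \cite{Molino}.

\begin{dfn}[s.r.f.]\label{srf}
Let $\F$ be a partition of $M$ into connected injectively immersed submanifolds, called \emph{leaves}. Write $L_x$ for the leaf through $x$, and $\XF$ for the set of smooth vector fields on $M$ that are everywhere tangent to the leaves. We call $\F$ a \emph{singular Riemannian foliation} (s.r.f.) if
\begin{enumerate}
\item $T_xL_x=\{X(x): X\in\XF\}$ for every $x\in M$;
\item a geodesic that is normal to the leaf through it at one time is normal to the leaf through it at all times.
\end{enumerate}
\end{dfn}

The leaves of largest dimension, and their points, are \emph{regular}. All others are \emph{singular}. Leaves are not assumed to be closed or embedded.

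\begin{dfn}[s.r.f.s.]
A s.r.f. \emph{has sections} (is a s.r.f.s., or is \emph{polar}) if for every regular point $p$ the set $\Sigma=\exp_p(\nu_pL_p)$ is a complete immersed submanifold that meets every leaf, and always orthogonally. The sets $\Sigma$ are the \emph{sections}.
\end{dfn}

As in \cite{Alex06}, the immersion of a section is not required to be injective.

The model example is the conjugation action of a compact connected Lie group with a bi-invariant metric, whose sections are the maximal tori. Palais and Terng \cite[Remark 5.6.8]{PT} conjectured that an isometric action of a compact Lie group has sections as soon as the normal spaces of its regular orbits form an integrable distribution. This was confirmed by Heintze, Liu and Olmos \cite[Appendix A]{HLO}; see also the exposition in \cite{Gorodski}. For a s.r.f. whose leaves have compact closures, Boualem \cite{Boualem} extended the integral manifolds across the singular leaves, without showing that the extensions are complete. The full statement is the following theorem of Alexandrino.

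\begin{teo}[{\cite[Theorem 1.4]{Alex06}}]\label{main}
Let $\F$ be a s.r.f. on $M$ such that the normal spaces of the regular leaves form an integrable distribution. Then $\F$ has sections. Every leaf of the normal distribution lies in a section, every section is totally geodesic, and the regular points of a section form an open and dense subset of it.
\end{teo}

The proof in \cite{Alex06} studies $\F$ near a singular leaf. It uses Boualem's results to pass to an integrable foliation in Euclidean space, shows there that singular points are isolated on the normal geodesics of regular leaves, and invokes the slice theorem of \cite{Alex04}. Local sections are then enlarged in several stages. The later account \cite[Sections 2--4]{ABT} also rests on the local structure theory: Molino's homothety lemma, two changes of metric and Boualem's theorem.

Our proof needs no local model. For a group action, one crosses a singular orbit by restricting Killing fields to a normal geodesic, which gives Jacobi fields tangent to all the orbits. We show that every $X\in\XF$, Killing or not, determines such a Jacobi field (Proposition \ref{vertical}). The proof is a few lines long, and makes no distinction between regular and singular points. It follows that the normal spaces of the regular leaves are parallel along a normal geodesic, even across singular leaves. The Hopf--Rinow theorem, applied at one point, then gives completeness. We quote no result about s.r.f., only textbook Riemannian geometry.

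\begin{rem}[Sources]
The existence of Jacobi fields tangent to the leaves is known. It is the infinitesimal form of \emph{equifocality}, proved for s.r.f.s. in \cite{Alex04}, and for all s.r.f. by Alexandrino and T\"oben \cite{AT} and by Lytchak and Thorbergsson \cite{LT}, in each case through the local structure theory. Having established equifocality, Lytchak and Thorbergsson observe that these fields are symplectically orthogonal to variations through normal geodesics. What we add is that this orthogonality can be checked directly from Definition \ref{srf}, so that it can serve as the starting point.

The way a family of Jacobi fields is continued through its zeros in Proposition \ref{parallel} is Wilking's \cite{Wilking}; it is applied to s.r.f. in \cite{LT} and \cite[Section 3]{ABT}. Lemma \ref{totgeo} is classical. Totally geodesic discs are used in \cite{Alex06}, and gluing in the Grassmann bundle is used in both \cite{HLO} and \cite{Alex06}.
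\end{rem}

\begin{rem}
The paper \cite{Alex06} also contains a separate theorem on the leaf closures of a s.r.f.s., which we do not treat. The conjecture of Molino behind it has since been proved for all s.r.f. in \cite{AR}.
\end{rem}

Section \ref{facts} sets up the notation and three elementary facts. Section \ref{proof} proves Theorem \ref{main}.

\section{Facts about s.r.f. and totally geodesic submanifolds}\label{facts}

From now on $\F$ satisfies the hypothesis of Theorem \ref{main}. At every point $x$, regular or not, put $V_x=T_xL_x$ and $H_x=\nu_xL_x$. Vectors in $V_x$ are \emph{vertical} and vectors in $H_x$ are \emph{horizontal}. A smooth curve is called vertical or horizontal if all its velocities are.

Let $m$ be the dimension of the regular leaves and $k=\dim M-m$. By condition (1), the set $M_r$ of regular points is open, and $V$ and $H$ are smooth distributions on it.

\begin{lema}\label{tube}
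\begin{enumerate}
\item[a)] If $x_i\to z$ in $M$, then for large $i$ there are $\xi_i\in H_{x_i}$ with $\exp(\xi_i)\in L_z$ and $|\xi_i|\to0$.
\item[b)] A vertical curve lies in a single leaf.
\end{enumerate}
\end{lema}

\begin{proof}
Given $z\in M$, choose a neighborhood $P$ of $z$ in $L_z$ and $\epsilon>0$ such that $\exp$ maps $\{v\in\nu P:|v|<\epsilon\}$ diffeomorphically onto an open set $U$. Define a smooth function on $U$ by $\rho(\exp v)=|v|^2$. The geodesics $t\mapsto\exp(tv)$ are horizontal by condition (2). Running them backwards gives a), with $|\xi_i|^2=\rho(x_i)$.

By the Gauss lemma, the gradient of $\rho$ is tangent to these geodesics, so it is horizontal. Hence $\rho$ is constant on vertical curves in $U$, and a vertical curve through $z$ stays in $P=\rho^{-1}(0)$ for nearby times. As $z$ is arbitrary, the times that a vertical curve spends in any given leaf form an open set. Since an interval is connected, b) follows.
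\end{proof}

Integrability enters through the next lemma.

\begin{lema}\label{totgeo}
If $x\in M_r$, $a,b\in H_x$ and $X\in\XF$, then $\ip{\nabla_aX}{b}=0$. Consequently $H$ and $V$ are parallel along horizontal curves in $M_r$, and the integral manifolds of $H$ are totally geodesic.
\end{lema}

\begin{proof}
Extend $a$ and $b$ to local horizontal fields. Then $\ip{\nabla_aX}{b}=-\ip{X}{\nabla_ab}$, and this is symmetric in $a$ and $b$ because $[a,b]$ is horizontal. Differentiating $\ip{X}{\gamma'}=0$ along the geodesic $\gamma$ with $\gamma'(0)=a$ gives $\ip{\nabla_aX}{a}=0$. So the symmetric form vanishes. Thus $\nabla_ab$ is horizontal, which gives the other assertions.
\end{proof}

Finally, we recall how totally geodesic submanifolds are glued. For an embedded totally geodesic submanifold $N\subset M$ of dimension $k$, put $N^\star=\{T_xN:x\in N\}$. Let $\G$ be the union of all the sets $N^\star$, and let $\pi:\G\to M$ be the foot point map.

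\begin{lema}\label{glue}
Give each $N^\star$ the Riemannian structure of $N$, and declare it open in $\G$. Then every connected component of $\G$ is a Riemannian manifold on which $\pi$ is a totally geodesic isometric immersion, and $d\pi(T_E\G)=E$ for all $E\in\G$.
\end{lema}

\begin{proof}
If $T_xN_1=T_xN_2$, then the image under $\exp_x$ of a small ball in this plane is an open neighborhood of $x$ in both $N_1$ and $N_2$. So $N_1^\star\cap N_2^\star$ is open in both sets, and the two structures agree on it. The space $\G$ is Hausdorff, since it injects continuously into the Grassmann bundle of $M$. Its components are metrized by the Riemannian distance, hence are second countable. The assertions about $\pi$ hold on each $N^\star$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Recall that the \emph{Wronskian}
\[
\omega(J,I)=\ip{J}{I'}-\ip{J'}{I}
\]
of two Jacobi fields along a geodesic is constant. The proof rests on the following proposition, which holds for every s.r.f.

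\begin{prop}\label{vertical}
Let $\gamma:\R\to M$ be a horizontal geodesic and $X\in\XF$. Let $J$ be the Jacobi field along $\gamma$ determined by
\begin{equation}\label{initial}
J(0)=X(\gamma(0)),\qquad
\ip{J'(0)}{w}=-\ip{\nabla_wX}{\gamma'(0)}\quad\text{for all }w\in T_{\gamma(0)}M.
\end{equation}
Then $J(t)$ is vertical for every $t\in\R$.
\end{prop}

\begin{proof}
Fix $t_0\in\R$ and $u\in H_{\gamma(t_0)}$. By condition (2), the geodesics
\[
\gamma_s(t)=\exp_{\gamma(t_0)}\bigl((t-t_0)(\gamma'(t_0)+su)\bigr)
\]
are all horizontal. Their variation field $I$ along $\gamma_0=\gamma$ satisfies $I(t_0)=0$ and $I'(t_0)=u$. Evaluating $\omega(J,I)$ at $t_0$ and at $0$, we get
\begin{align*}
\ip{J(t_0)}{u}
&=\ip{X(\gamma(0))}{I'(0)}+\ip{\nabla_{I(0)}X}{\gamma'(0)}\\
&=\frac{d}{ds}\Big|_{s=0}\ip{X(\gamma_s(0))}{\gamma_s'(0)}=0,
\end{align*}
because $X$ is vertical and $\gamma_s'(0)$ is horizontal. So $J(t_0)\perp H_{\gamma(t_0)}$.
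\end{proof}

For $p\in M_r$ and $\xi\in H_p$ we use the following notation:
\begin{itemize}
\item $\gamma_\xi(t)=\exp_p(t\xi)$, and $A_\xi$ is the shape operator of $L_p$ at $p$;
\item $W_\xi$ is the $m$-dimensional space of Jacobi fields along $\gamma_\xi$ with $J(0)\in V_p$ and $J'(0)=-A_\xi J(0)$;
\item $E_\xi(t)$ is the parallel translate of $H_p$ along $\gamma_\xi$ to time $t$.
\end{itemize}

\begin{cor}\label{slide}
Let $p\in M_r$ and $\xi\in H_p$.
\begin{enumerate}
\item[a)] Every field in $W_\xi$ is vertical at all times.
\item[b)] For every $q\in L_p$ there is $\eta\in H_q$ such that $|\eta|=|\xi|$ and $\exp(\eta)$ lies in the leaf of $\exp(\xi)$.
\end{enumerate}
\end{cor}

\begin{proof}
a) Given $J\in W_\xi$, choose $X\in\XF$ with $X(p)=J(0)$. We check \eqref{initial}. For $w\in V_p$, the symmetry of $A_\xi$ gives
\[
\ip{J'(0)}{w}=-\ip{A_\xi w}{X(p)}=-\ip{\nabla_wX}{\xi}.
\]
For $w\in H_p$, we have $\ip{J'(0)}{w}=0$, and $\ip{\nabla_wX}{\xi}=0$ by Lemma \ref{totgeo}. So Proposition \ref{vertical} applies.

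b) Join $p$ to $q$ by a smooth curve $c:[0,1]\to L_p$, and extend $\xi$ to a field $\xi(s)$ along $c$ that is parallel for the normal connection. Then $\frac{\nabla}{ds}\xi(s)=-A_{\xi(s)}c'(s)$. Hence the velocity of $s\mapsto\exp(\xi(s))$ is $J(1)$, where $J\in W_{\xi(s)}$ has $J(0)=c'(s)$. By a) this curve is vertical, so by Lemma \ref{tube} b) it lies in one leaf. Take $\eta=\xi(1)$.
\end{proof}

We can now cross the singular leaves. Call a time $t$ \emph{regular} if $\gamma_\xi(t)\in M_r$, and \emph{singular} otherwise.

\begin{prop}\label{parallel}
Let $p\in M_r$ and $\xi\in H_p$. Then
\begin{enumerate}
\item[a)] the singular times have no accumulation point;
\item[b)] $E_\xi(t)\subset H_{\gamma_\xi(t)}$ for all $t$, with equality at regular times;
\item[c)] $d(\exp_p)_\xi(H_p)\subset E_\xi(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\gamma=\gamma_\xi$, and identify all tangent spaces along $\gamma$ with $T_pM$ by parallel transport.

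a) Fix $t_0\in\R$. Choose a basis $J_1,\dots,J_m$ of $W_\xi$ whose first $r$ members form a basis of $\{J\in W_\xi:J(t_0)=0\}$. The fields
\[
Y_i(t)=\frac{J_i(t)}{t-t_0}\quad(i\le r),\qquad Y_j(t)=J_j(t)\quad(j>r)
\]
are continuous if we set $Y_i(t_0)=J_i'(t_0)$. The vectors $J_i'(t_0)$, $i\le r$, are independent, because a Jacobi field is determined by its value and derivative at $t_0$. The vectors $J_j(t_0)$, $j>r$, are independent by the choice of basis. Since $A_\xi$ is symmetric, $\omega$ vanishes on $W_\xi$, so
\[
\ip{J_j(t_0)}{J_i'(t_0)}=\omega(J_j,J_i)=0\qquad(i\le r<j).
\]
Therefore $Y_1,\dots,Y_m$ are independent at $t_0$. On an open interval around $t_0$ they span a continuous family $\widetilde V(t)$ of $m$-planes. For $t\ne t_0$ in this interval, Corollary \ref{slide} a) gives $\widetilde V(t)\subset V_{\gamma(t)}$. As $m$ is the largest dimension of a leaf, $t$ is regular and $\widetilde V(t)=V_{\gamma(t)}$.

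b) By Lemma \ref{totgeo}, $\widetilde V$ is constant on each side of $t_0$. Being continuous, it is constant on the whole interval. These intervals cover $\R$, and any two that overlap share regular times. Hence $V_{\gamma(t)}$ is the same plane at all regular times, that is, $H_{\gamma(t)}=E_\xi(t)$ at all regular times.

Now let $X\in\XF$, and let $e$ be a parallel field along $\gamma$ with $e(0)\in H_p$. The function $\ip{X}{e}$ vanishes at the regular times, which are dense, so it vanishes identically. By condition (1), $e(t)$ is horizontal for all $t$.

c) At a regular time, $E_\xi(t)$ contains $\gamma'(t)$ and is the tangent space of a totally geodesic submanifold. So it is invariant under the curvature operator $R(\cdot,\gamma')\gamma'$. By continuity this invariance holds at all times, and the Jacobi equation restricts to the parallel bundle $E_\xi$. Hence the Jacobi field with $I(0)=0$ and $I'(0)=u\in H_p$ satisfies $d(\exp_p)_\xi(u)=I(1)\in E_\xi(1)$.
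\end{proof}

\begin{cor}\label{disc}
For $p\in M_r$, let $\inj(p)$ be the injectivity radius of $M$ at $p$. The embedded disc
\[
D_p=\{\exp_p(\xi):\xi\in H_p,\ |\xi|<\inj(p)\}
\]
is totally geodesic, and its tangent space at $\exp_p(\xi)$ is $E_\xi(1)$.
\end{cor}

\begin{proof}
The tangent space is contained in $E_\xi(1)$ by Proposition \ref{parallel} c), and both have dimension $k$. By item b), the open subset $D_p\cap M_r$ is an integral manifold of $H$, so the second fundamental form of $D_p$ vanishes on it. By item a), this subset is dense in $D_p$.
\end{proof}

\medskip
\noindent\textbf{Proof of the Theorem}
\smallskip

Fix $p\in M_r$, and let $\Sigma^\star$ be the connected component of $\G$ that contains $H_p=T_pD_p$. By Lemma \ref{glue}, $\Sigma=\pi(\Sigma^\star)$ is an immersed totally geodesic submanifold. The tangent planes of the leaf of $H$ through $p$ form a connected subset of $\G$, so this leaf lies in $\Sigma$.

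\smallskip
\emph{Completeness.} Let $\xi\in H_p$ and $t_0\in\R$. The injectivity radius is positive and continuous, and regular times are dense. So there is a regular time $t_1$ such that $q=\gamma_\xi(t_1)$ satisfies $|t_0-t_1|\,|\xi|<\inj(q)$. Since $E_\xi(t_1)=H_q$, Corollary \ref{disc} shows that
\[
\gamma_\xi(t)\in D_q\quad\text{and}\quad E_\xi(t)=T_{\gamma_\xi(t)}D_q
\qquad\text{for $t$ near $t_0$.}
\]
Thus $t\mapsto E_\xi(t)$ is a smooth curve in $\Sigma^\star$, defined on all of $\R$. It is a geodesic, because it projects to $\gamma_\xi$. As $\xi\in H_p$ is arbitrary, every geodesic of $\Sigma^\star$ from the point $H_p$ is defined for all time. By the Hopf--Rinow theorem, $\Sigma^\star$ is complete and
\begin{equation}\label{all}
\Sigma^\star=\{E_\xi(1):\xi\in H_p\}.
\end{equation}
In particular $\Sigma=\exp_p(H_p)$.

\smallskip
\emph{Orthogonality and density.} By \eqref{all} and Proposition \ref{parallel} b), every tangent plane of $\Sigma$ is horizontal. The set $\Sigma^\star\cap\pi^{-1}(M_r)$ is open in $\Sigma^\star$. It is dense, because $E_\xi(1)$ is a limit of points $E_\xi(t)$ with $t$ regular.

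\smallskip
\emph{Every leaf meets $\Sigma$.} Let $y\in M$. Choose a point $z$ of the closure $\overline{L_p}$ nearest to $y$, and a minimizing geodesic $t\mapsto\exp_z(tw)$, $0\le t\le1$, from $z$ to $y$. By Lemma \ref{tube} b), the local flow of any $X\in\XF$ preserves $L_p$, and hence $\overline{L_p}$. The first variation formula then gives $\ip{X(z)}{w}=0$. So $w\in H_z$.

Take $x_i\in L_p$ with $x_i\to z$. Lemma \ref{tube} a) gives $\xi_i\in H_{x_i}$ with $\exp(\xi_i)\in L_z$ and $|\xi_i|\to0$. Corollary \ref{slide} b), applied in $L_p$, replaces them by $\eta_i\in H_p$ with $\exp(\eta_i)\in L_z$ and $|\eta_i|\to0$. Since $M_r$ is open, the point $q=\exp_p(\eta_i)$ is regular for some $i$. Thus $L_z=L_q$ is a regular leaf, and $H_q=E_{\eta_i}(1)\in\Sigma^\star$.

Now apply Corollary \ref{slide} b) in $L_z$ to the vector $w$. It gives $\eta\in H_q$ with $\exp_q(\eta)\in L_y$. As $\Sigma^\star$ is complete and $\pi$ is totally geodesic, $\exp_q(H_q)\subset\Sigma$. So $\Sigma$ meets $L_y$. \qed

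\end{document}
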